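\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}

\title[Aviles--Giga minimizers on ellipses]
{A short proof of the convergence of Aviles--Giga minimizers on ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marconi proved that, on an ellipse $\Omega$ and with the boundary conditions
$u=0$, $\partial_n u=-1$, the minimizers of
$\int_\Omega \e|\nabla^2u|^2+\e^{-1}(1-|\nabla u|^2)^2$ tend to
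$\dist(\cdot,\partial\Omega)$ as $\e\to0$. We give a short self-contained proof,
which needs no compactness or structure theory for the eikonal equation and
also covers almost minimizers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Given $\e>0$ and a smooth bounded open set $\Omega\subset\R^2$ with outer
normal $n$, the Aviles--Giga functional is
\begin{equation}\label{E_F}
F_\e(u):=\int_\Omega\Big(\e|\nabla^2u|^2+\frac1\e\,q_u^2\Big)dx,
\qquad\mbox{where } q_u:=1-|\nabla u|^2 .
\end{equation}
It goes back to \cite{AG87}, and it appears in \cite{OG94} as the energy of a
blister. We minimize it in the class
\begin{equation*}
\Lambda(\Omega):=\big\{u\in W^{2,2}(\Omega): u=0 \mbox{ and }
\partial_nu=-1\mbox{ on }\partial\Omega\big\}.
\end{equation*}
When $\Omega$ is convex, the minimizers are expected to approach
$\dist(\cdot,\partial\Omega)$ as $\e\to0$ (see \cite{OG94,AG96}). For ellipses
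this was proved by Marconi \cite[Theorem 1.1]{Mar21}, with convergence in
$W^{1,1}(\Omega)$.\footnote{The functional \eqref{E_F} is the one in the
published version of \cite{Mar21}. In the preprint of April 2021 the square on
$|\nabla^2u|$ is missing from the definition.}
The purpose of this note is to give an elementary proof of that theorem, in the
following slightly stronger form.

\begin{theorem}\label{T_main}
Let $\Omega$ be an ellipse, possibly a disk, and let $u_\e\in\Lambda(\Omega)$
satisfy
\begin{equation*}
\lim_{\e\to0}\Big(F_\e(u_\e)-\inf_{\Lambda(\Omega)}F_\e\Big)=0 .
\end{equation*}
Then $u_\e\to\dist(\cdot,\partial\Omega)$ in $W^{1,4}(\Omega)$. In particular,
minimizers converge to $\dist(\cdot,\partial\Omega)$ in $W^{1,1}(\Omega)$.
\end{theorem}

The problem is invariant under rigid motions, so from now on
\begin{equation*}
\Omega=\Big\{x\in\R^2:\frac{x_1^2}{a^2}+\frac{x_2^2}{b^2}<1\Big\},
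\qquad a\ge b>0 .
\end{equation*}
We write $\bar u:\R^2\to\R$ for the signed distance from $\partial\Omega$,
positive in $\Omega$. Since $\Omega$ is smooth and convex, $\bar u$ is smooth
in a neighborhood of $\R^2\setminus\Omega$.

\subsection{Previous results}
Jin and Kohn \cite{JK00} found the limit of $\min F_\e$ on ellipses. Their
lower bound comes from completing a square and integrating by parts. We keep the
squares that are left over, and call their integral the \emph{excess}:
\begin{equation}\label{E_D}
D_\e(u):=\int_\Omega\Big(\frac1\e\big(q_u-\e(\partial_{11}u-\partial_{22}u)\big)^2
+4\e(\partial_{12}u)^2\Big)dx .
\end{equation}
Their computation, which we repeat in Section \ref{S_energy}, then takes the
following form.

\begin{lemma}[\cite{JK00}]\label{L_JK}
There are constants $c_0,c_1$, depending only on $\Omega$, such that
\begin{equation*}
F_\e(u)=D_\e(u)+c_0+c_1\e\qquad\mbox{for all }u\in\Lambda(\Omega)\mbox{ and }\e>0 .
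\end{equation*}
\end{lemma}

The proof in \cite{Mar21}, which to our knowledge is the only earlier one for
non-circular ellipses, starts from the result of \cite{JK00} and from the
compactness theorem of \cite{ADLM99,DMKO01}. These show that a limit of
minimizers solves $|\nabla u|=1$, that one of its entropy productions vanishes
and that a second one has a sign. The main work is then to prove that the
defect measure in the kinetic formulation \cite{JP01,GL20} is carried by the
axes of the ellipse. This uses the structure theorem of \cite{DLO03}, a
Lagrangian representation of entropy solutions, and a fine analysis of the
defect measure outside the jump set. Finally, in each quadrant the solution is
recovered from the boundary datum by transport along straight lines.

\subsection{Sequences with vanishing excess}
We keep the last step of Marconi's proof and replace what precedes it. The
observation that makes this possible is that \eqref{E_D} controls the mixed
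derivative. If $D_\e(u_\e)\to0$, then $q_{u_\e}\partial_{12}u_\e\to0$ strongly
in $L^1$. By the chain rule, this gives a whole family of conservation laws in
the limit, indexed by $s\in(0,1)$; see \eqref{E_family}. The two endpoints of
the family say that $\sgn\partial_2u$ is constant along horizontal lines and
that $\sgn\partial_1u$ is constant along vertical lines. Both signs are
therefore dictated by the boundary datum. Once they are known, the other laws
become free transport equations in each quadrant.

The argument is linear in the Young measure of $\nabla u_\e$, so strong
convergence is part of its conclusion. It is carried out in Section
\ref{S_unique} and gives the following statement.

\begin{proposition}\label{P_unique}
There is a map $P:\Omega\to\Sone$, depending only on $\Omega$, with the
following property: if $\e_k\to0$, $u_k\in\Lambda(\Omega)$ and
$D_{\e_k}(u_k)\to0$, then $\nabla u_k\to P$ in $L^4(\Omega)$.
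\end{proposition}

We also need to know that sequences with vanishing excess exist. Sharp upper
bounds are available in \cite{JK00} and, in much greater generality, in
\cite{CDL07,Pol07}. In Section \ref{S_energy} we obtain what we need from an
explicit formula.

\begin{proposition}\label{P_comp}
There are $w_\e\in\Lambda(\Omega)$ such that $D_\e(w_\e)\to0$ and
$w_\e\to\bar u$ uniformly in $\Omega$ as $\e\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T_main}]
By Lemma \ref{L_JK} and Proposition \ref{P_comp},
\begin{equation*}
0\le D_\e(u_\e)=D_\e(w_\e)+F_\e(u_\e)-F_\e(w_\e)
\le D_\e(w_\e)+F_\e(u_\e)-\inf_{\Lambda(\Omega)}F_\e\longrightarrow0 .
\end{equation*}
By Proposition \ref{P_unique}, both $\nabla u_\e$ and $\nabla w_\e$ converge to
$P$ in $L^4(\Omega)$. Since $w_\e\to\bar u$ uniformly, $P=\nabla\bar u$. The
Poincar\'e inequality for $u_\e-\bar u\in W^{1,4}_0(\Omega)$ gives the
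conclusion.
\end{proof}

Apart from textbook facts on Sobolev functions and smooth convex sets, the only
result used without proof is the basic theorem on Young measures, stated at the
beginning of Section \ref{S_unique}.

\subsection{Related results}

\subsubsection{Entropies and transport}
The conservation laws of Section \ref{S_unique} are associated with entropies
in the sense of \cite{DMKO01}, where the approximation of discontinuous
entropies by smooth ones is also found. Transport of indicator functions along
lines is the method by which Jabin, Otto and Perthame \cite{JOP02} classified
zero-energy states and settled the case of the disk. Its use quadrant by
quadrant, and the extension of $u$ by the signed distance, are taken from
\cite{Mar21}. The squares left over by a calibration were exploited by Ignat
and Monteil \cite{IM20}, at fixed $\e$, to show that optimal transition layers
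in a periodic strip are one-dimensional.

\subsubsection{The viscous eikonal equation}
Away from $\partial\Omega$ our competitors solve $\e\Delta v+1-|\nabla v|^2=0$,
an equation that the Hopf--Cole transformation makes linear. The idea of
testing this type of energy with such ``self-dual'' solutions appears in the
work of Ercolani, Indik, Newell and Passot \cite{EINP00}.

\subsubsection{The limit problem}
Marconi also shows that $\bar u$ is the only minimizer of the conjectured
$\Gamma$-limit among all entropy solutions with the given exterior datum, and
describes the defect measure of general entropy solutions. We neither use nor
recover these results, since our argument relies on the approximating sequence.

\section{The energy of minimizers}\label{S_energy}

In this section we prove Lemma \ref{L_JK} and Proposition \ref{P_comp}.

\subsection{The identity of Jin and Kohn}

\begin{proof}[Proof of Lemma \ref{L_JK}]
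Expanding the square in \eqref{E_D} we find
\begin{equation}\label{E_diff}
F_\e(u)-D_\e(u)=2\int_\Omega q_u(\partial_{11}u-\partial_{22}u)\,dx
+2\e\int_\Omega\det\nabla^2u\,dx .
\end{equation}
For smooth $u$ both integrands are divergences:
\begin{equation*}
q_u(\partial_{11}u-\partial_{22}u)=\dv\Sigma(\nabla u),\qquad
\det\nabla^2u=\dv\big(\partial_1u\,\partial_{22}u,\,-\partial_1u\,\partial_{12}u\big),
\end{equation*}
where
$\Sigma(p):=\big(p_1(1-p_2^2-\frac13p_1^2),\,-p_2(1-p_1^2-\frac13p_2^2)\big)$.
Fix $u_0\in\Lambda(\Omega)\cap C^\infty(\overline\Omega)$. By the divergence
theorem, the two integrals in \eqref{E_diff} are constant on
$u_0+C_c^\infty(\Omega)$. This set is dense in $\Lambda(\Omega)$ for the
$W^{2,2}$ norm, and the integrals are continuous for that norm because
$W^{2,2}(\Omega)$ embeds in $W^{1,4}(\Omega)$. Hence they are constant on
$\Lambda(\Omega)$.
\end{proof}

\subsection{Construction of the competitors}
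Let $h(\xi):=(a^2\xi_1^2+b^2\xi_2^2)^{1/2}$ be the support function of
$\Omega$. A disk $B_r(x)$ lies in $\Omega$ if and only if
$\xi\cdot x+r\le h(\xi)$ for all $\xi\in\Sone$. Therefore
\begin{equation}\label{E_min}
\bar u(x)=\min_{\xi\in\Sone}\big(h(\xi)-\xi\cdot x\big)
\qquad\mbox{for }x\in\overline\Omega .
\end{equation}
In other words, the continuous function
\begin{equation*}
\ell(x,\xi):=h(\xi)-\xi\cdot x-\bar u(x),
\qquad (x,\xi)\in\overline\Omega\times\Sone,
\end{equation*}
is non-negative, and $\ell(x,\cdot)$ has a zero for each $x$.

\begin{lemma}\label{L_geom}
The function $\ell$ has the following properties.
\begin{enumerate}
\item If $x\in\overline\Omega\setminus\{0\}$, then all the zeros of
$\ell(x,\cdot)$ have the same first component.
\item There is $\rho>0$ such that $\bar u$ is smooth in a neighborhood of
$S:=\{0\le\bar u\le\rho\}$ and
\begin{equation*}
\ell(x,\xi)\ge\frac\rho2\,|\xi+\nabla\bar u(x)|^2
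\qquad\mbox{for all }(x,\xi)\in S\times\Sone .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\xi$ attains the minimum in \eqref{E_min}, then, optimizing first over
the sign of $\xi_2$, we see that $\xi_1$ is a minimum point of
\begin{equation*}
[-1,1]\ni t\longmapsto\sqrt{b^2+(a^2-b^2)t^2}-tx_1-|x_2|\sqrt{1-t^2}.
\end{equation*}
This function is strictly convex if $a>b$ or $x_2\ne0$. Otherwise it is affine
with slope $-x_1\ne0$. In both cases it has only one minimum point.

(2) By the tubular neighborhood theorem, if $\rho$ is small then $\bar u$ is
smooth near $S$ and, for $x\in S$, the point $x':=x+\rho\nabla\bar u(x)$
satisfies $\bar u(x')=\bar u(x)+\rho$. Hence
\begin{equation*}
0\le\ell(x',\xi)=\ell(x,\xi)-\rho\big(1+\xi\cdot\nabla\bar u(x)\big)
=\ell(x,\xi)-\frac\rho2\,|\xi+\nabla\bar u(x)|^2 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_comp}]
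Throughout the proof $\e<1/2$, and $C$ denotes positive constants depending only
on $\Omega$. We smooth the minimum in \eqref{E_min} by setting
\begin{equation*}
v_\e(x):=-\e\log\Big(\frac1{2\pi}\int_{\Sone}
e^{(\xi\cdot x-h(\xi))/\e}\,d\Hone(\xi)\Big).
\end{equation*}
In Step 1 we compare $v_\e$ with $\bar u$, in Step 2 we estimate its excess,
and in Step 3 we correct its boundary values.

\emph{Step 1}. For $x\in\overline\Omega$ define the number $Z_\e(x)$ and the
probability measure $\mu_{\e,x}$ on $\Sone$ by
\begin{equation*}
Z_\e(x):=\frac1{2\pi}\int_{\Sone}e^{-\ell(x,\xi)/\e}\,d\Hone(\xi),\qquad
d\mu_{\e,x}(\xi):=\frac{e^{-\ell(x,\xi)/\e}}{2\pi Z_\e(x)}\,d\Hone(\xi),
\end{equation*}
and let $\langle\cdot\rangle$ denote the average with respect to $\mu_{\e,x}$.
The function $\ell(x,\cdot)$ is $2a$-Lipschitz and has a zero, so it is at most
$2a\e$ on an arc of length $2\e$. Thus $Z_\e\ge\e/C$, and by Jensen's
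inequality
\begin{equation}\label{E_close}
0\le\langle\ell\rangle\le\e\log\langle e^{\ell/\e}\rangle=-\e\log Z_\e
=v_\e-\bar u\le C\e|\log\e|\qquad\mbox{in }\overline\Omega .
\end{equation}

\emph{Step 2}. We claim that $D_\e(v_\e)\to0$. Let
$M:=\langle\xi\otimes\xi\rangle-\langle\xi\rangle\otimes\langle\xi\rangle$ be
the covariance matrix of $\mu_{\e,x}$. Differentiating under the integral sign
in the definition of $v_\e$, and using $|\xi|=1$, we get
\begin{equation}\label{E_der}
\nabla v_\e=-\langle\xi\rangle,\qquad \e\nabla^2v_\e=-M,\qquad
q_{v_\e}=\tr M=-\e\Delta v_\e .
\end{equation}
In particular $q_{v_\e}-\e(\partial_{11}v_\e-\partial_{22}v_\e)=2M_{11}$. Since
$M$ is positive semidefinite, we have $M_{12}^2\le M_{11}M_{22}$, and so
\begin{equation*}
D_\e(v_\e)=\frac4\e\int_\Omega\big(M_{11}^2+M_{12}^2\big)dx
\le4\int_\Omega M_{11}\,(-\Delta v_\e)\,dx .
\end{equation*}
Here $0\le M_{11}\le1$, $-\Delta v_\e\ge0$ and $|\nabla v_\e|\le1$. For
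$r\in(0,b)$, the divergence theorem on $B_r=B_r(0)$ and on $\Omega$ therefore
yields
\begin{equation}\label{E_Dv}
D_\e(v_\e)\le8\pi r+4\Hone(\partial\Omega)\max_{\overline\Omega\setminus B_r}M_{11}.
\end{equation}
Let $\e_k\to0$, and let $x_k$ attain the maximum in \eqref{E_Dv} for
$\e=\e_k$. Along a subsequence, $x_k\to x\in\overline\Omega\setminus B_r$ and
$\mu_{\e_k,x_k}$ converges weakly to a probability measure $\mu$ on $\Sone$. By
\eqref{E_close} we have $\int\ell(x,\xi)\,d\mu(\xi)=0$, so $\xi_1$ is constant
$\mu$-a.e.\ by Lemma \ref{L_geom}(1). Hence the variance $M_{11}$ of $\xi_1$
under $\mu_{\e_k,x_k}$ tends to $0$. This shows that the maximum in
\eqref{E_Dv} tends to $0$ as $\e\to0$. Since $r$ is arbitrary, the claim
follows.

\emph{Step 3}. Let $S$ be as in Lemma \ref{L_geom}(2), fix
$\zeta\in C^\infty_c(\Omega;[0,1])$ with $\zeta=1$ in $\Omega\setminus S$, and
set
\begin{equation*}
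w_\e:=\bar u+\zeta(v_\e-\bar u).
\end{equation*}
This function is smooth and equals $\bar u$ near $\partial\Omega$, so it
belongs to $\Lambda(\Omega)$. By \eqref{E_close} it converges uniformly to
$\bar u$. In $\Omega\setminus S$ it equals $v_\e$. In $S$, by \eqref{E_der},
Lemma \ref{L_geom}(2) and \eqref{E_close},
\begin{equation}\label{E_S}
\tr M+|\nabla v_\e-\nabla\bar u|^2=\big\langle|\xi+\nabla\bar u|^2\big\rangle
\le\frac2\rho\langle\ell\rangle\le C\e|\log\e| .
\end{equation}
It follows that $|\nabla^2v_\e|\le\e^{-1}\tr M\le C|\log\e|$ in $S$, and
therefore $|\nabla^2w_\e|\le C|\log\e|$ in $S$. Next we write
$\nabla w_\e=z+(v_\e-\bar u)\nabla\zeta$, where
$z:=\zeta\nabla v_\e+(1-\zeta)\nabla\bar u$ satisfies
\begin{equation*}
1-|z|^2=\zeta\tr M+\zeta(1-\zeta)|\nabla v_\e-\nabla\bar u|^2 .
\end{equation*}
By \eqref{E_S} and \eqref{E_close} we obtain $|q_{w_\e}|\le C\e|\log\e|$ in
$S$. Altogether
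\begin{equation*}
D_\e(w_\e)\le D_\e(v_\e)+C\e|\log\e|^2\longrightarrow0 .\qedhere
\end{equation*}
\end{proof}

\section{Uniqueness of the limit}\label{S_unique}

It remains to prove Proposition \ref{P_unique}. We use Young measures in the
following form (see \cite[Theorem 3.1 and Corollary 3.2]{Mul99}). Let
$z_k:\Omega\to\R^2$ be measurable, with $|z_k|\to1$ in measure. Then there are
a subsequence and a measurable family $(\nu_x)_{x\in\Omega}$ of probability
measures on $\Sone$ such that, for every bounded continuous
$\varphi:\R^2\to\R$,
\begin{equation*}
\varphi(z_k)\rightharpoonup\int\varphi(p)\,d\nu_x(p)
\qquad\mbox{weakly$^*$ in }L^\infty(\Omega).
\end{equation*}
If $\nu_x=\delta_{z(x)}$ for a.e.\ $x$, then this subsequence converges to $z$
in measure.

\begin{proof}[Proof of Proposition \ref{P_unique}]
Let $\e_k$ and $u_k$ be as in the statement. By Lemma \ref{L_JK} the energies
$F_{\e_k}(u_k)$ are bounded. Since
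$\|q_{u_k}\|_{L^2}^2\le\e_kF_{\e_k}(u_k)$ and
$4\e_k\|\partial_{12}u_k\|_{L^2}^2\le D_{\e_k}(u_k)$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{E_key}
q_{u_k}\to0\quad\mbox{in }L^2(\Omega),\qquad
q_{u_k}\,\partial_{12}u_k\to0\quad\mbox{in }L^1(\Omega).
\end{equation}
We extend $u_k$ by $\bar u$ outside $\Omega$. The traces of $u_k$ and
$\nabla u_k$ on $\partial\Omega$ are those of $\bar u$ and $\nabla\bar u$, so
$u_k\in W^{2,2}_{\mathrm{loc}}(\R^2)$. Moreover $q_{u_k}=0$ outside $\Omega$.
Let $(\nu_x)_{x\in\Omega}$ be the Young measure of a subsequence of
$\nabla u_k$, and set $\nu_x:=\delta_{\nabla\bar u(x)}$ for $x\notin\Omega$. We
derive the conservation laws in Step 1, determine the signs of $p_1$ and $p_2$
in Step 2, and determine $|p_2|$ in Step 3. By convention $\sgn0=0$.

\emph{Step 1}. For every $s\in(0,1)$, with $c:=\sqrt{1-s^2}$, we have
\begin{equation}\label{E_family}
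c\,\partial_1\int_{\{|p_2|>s\}}\sgn p_2\,d\nu_x(p)
=s\,\partial_2\int_{\{|p_2|\le s\}}\sgn p_1\,d\nu_x(p)
\qquad\mbox{in }\D'(\R^2).
\end{equation}

\emph{Proof of Step 1}. Given $\lambda\in C_c^\infty((0,1))$, the functions
\begin{equation*}
f(t):=\int_0^t\lambda(\tau^2)\,d\tau,\qquad
g(t):=\int_0^t\lambda(1-\tau^2)\,d\tau
\end{equation*}
are smooth, bounded and Lipschitz on $\R$. By the chain rule,
\begin{equation*}
\partial_1\big[f(\partial_2u_k)\big]-\partial_2\big[g(\partial_1u_k)\big]
=\Big(\lambda\big((\partial_2u_k)^2\big)-\lambda\big(1-(\partial_1u_k)^2\big)\Big)
\partial_{12}u_k .
\end{equation*}
The right-hand side is bounded in absolute value by
$\|\lambda'\|_\infty|q_{u_k}\partial_{12}u_k|$, so it tends to $0$ in
$L^1(\R^2)$ by \eqref{E_key}. Hence
\begin{equation}\label{E_smooth}
\partial_1\int f(p_2)\,d\nu_x(p)=\partial_2\int g(p_1)\,d\nu_x(p)
\qquad\mbox{in }\D'(\R^2).
\end{equation}
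Now take $\lambda\ge0$ with integral $1$ and support in $(s^2,s^2+\delta)$, and
let $\delta\to0$. For every $p\in\Sone$,
\begin{align*}
f(p_2)&=\sgn p_2\int_0^{p_2^2}\frac{\lambda(r)}{2\sqrt r}\,dr
\longrightarrow\frac{\sgn p_2}{2s}\,\mathbf 1_{\{|p_2|>s\}},\\
g(p_1)&=\sgn p_1\int_{p_2^2}^1\frac{\lambda(r)}{2\sqrt{1-r}}\,dr
\longrightarrow\frac{\sgn p_1}{2c}\,\mathbf 1_{\{|p_2|\le s\}},
\end{align*}
and $f,g$ stay uniformly bounded. By dominated convergence, \eqref{E_smooth}
implies \eqref{E_family}.

\emph{Step 2}. For a.e.\ $x\in\R^2$ and $\nu_x$-a.e.\ $p$ we have
\begin{equation}\label{E_signs}
\sgn p_1=-\sgn x_1\qquad\mbox{and}\qquad\sgn p_2=-\sgn x_2 .
\end{equation}

\emph{Proof of Step 2}. For $i=1,2$ set
\begin{equation*}
\theta_i(x):=\sgn x_i+\int\sgn p_i\,d\nu_x(p).
\end{equation*}
Letting $s\to0$ in \eqref{E_family} gives $\partial_1\theta_2=0$ in
$\D'(\R^2)$. Letting $s\to1$, and noting that $\sgn p_1=0$ when $|p_2|=1$,
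gives $\partial_2\theta_1=0$.

Every $x\notin\Omega$ has the form $y+tn(y)$ with $y\in\partial\Omega$ and
$t\ge0$, and then $\nabla\bar u(x)=-n(y)$. Since $n(y)$ is a positive multiple
of $(y_1/a^2,y_2/b^2)$, the numbers $y_i$, $n_i(y)$ and $x_i$ have the same
sign. Thus $\theta_i=0$ outside the bounded set $\Omega$. As $\theta_i$ is
independent of one of the two variables, it vanishes a.e.\ in $\R^2$. Finally,
$|\sgn p_i|\le1$, so for $x_i\ne0$ the equality $\theta_i(x)=0$ forces
$\sgn p_i=-\sgn x_i$ for $\nu_x$-a.e.\ $p$.

\emph{Step 3}. For a.e.\ $x\in\Omega$ we have $\nu_x=\delta_{P(x)}$, where the
map $P$ depends only on $\Omega$.

\emph{Proof of Step 3}. Fix $\sigma_1,\sigma_2\in\{-1,1\}$ and consider the
quadrant $Q:=\{\sigma_1x_1>0,\ \sigma_2x_2>0\}$. For $s\in(0,1)$ set
\begin{equation*}
\chi_s(x):=\nu_x(\{|p_2|>s\}),\qquad e_s:=(\sigma_1c,\sigma_2s).
\end{equation*}
By \eqref{E_signs}, the two integrals in \eqref{E_family} are equal a.e.\ in
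$Q$ to $-\sigma_2\chi_s$ and $-\sigma_1(1-\chi_s)$ respectively. So
\eqref{E_family} becomes
\begin{equation*}
e_s\cdot\nabla\chi_s=0\qquad\mbox{in }\D'(Q).
\end{equation*}
Since $Q+te_s\subset Q$ for all $t\ge0$, it follows that
$\chi_s(x)=\chi_s(x+2ae_s)$ for a.e.\ $x\in Q$. If $x\in\Omega$, then
$|x+2ae_s|>a$, so $x+2ae_s\notin\overline\Omega$. Therefore, for a.e.\
$x\in Q\cap\Omega$ and all rational $s\in(0,1)$,
\begin{equation*}
\nu_x(\{|p_2|>s\})=
\begin{cases}
1&\mbox{if }|\partial_2\bar u(x+2ae_s)|>s,\\
0&\mbox{otherwise.}
\end{cases}
\end{equation*}
The right-hand side takes only the values $0$ and $1$, and it does not involve
the sequence $u_k$. Hence $|p_2|$ is $\nu_x$-a.e.\ equal to a constant that
depends only on $x$ and $\Omega$. A point $p\in\Sone$ is determined by $|p_2|$
and by the signs \eqref{E_signs}, so Step 3 is proved.

By Step 3, every subsequence of $\nabla u_k$ has a further subsequence
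converging in measure in $\Omega$ to the same map $P$. Thus $\nabla u_k\to P$
in measure. By \eqref{E_key}, $|\nabla u_k|^2\to1$ in $L^2(\Omega)$, so the
functions $|\nabla u_k|^4$ are equi-integrable, and Vitali's theorem gives
$\nabla u_k\to P$ in $L^4(\Omega)$.
\end{proof}

\end{document}
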